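\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cF}{\mathcal{F}}

\title[Poincar\'e duality without finiteness]{Gorenstein Hopf algebras and Poincar\'e duality without finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
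\subjclass{16E65, 16T05, 20J05, 57P10}
\keywords{Calabi--Yau algebras, Hopf algebras, Koszul duality, Poincar\'e duality spaces}

\begin{document}

\begin{abstract}
We show that for a dg Hopf algebra with cohomology of countable dimension, the Gorenstein and nonsmooth Calabi--Yau conditions agree up to the square of the antipode. No regularity or properness is assumed. As an application, we extend the Booth--Chuang--Lazarev characterisation of Poincar\'e duality spaces from finitely dominated spaces to all spaces of finite cohomological dimension, of any cardinality. This hypothesis is the weakest possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An augmented dg algebra $A$ over a field $k$ has a one-sided and a two-sided dualising object,
$$\zeta=\RHom_A(k,A)\qquad\text{and}\qquad A^\vee=\RHom_{A^e}(A,A^e).$$
It is called \textbf{$d$-Gorenstein} if $\zeta\simeq k[-d]$ as modules, \textbf{$d$-Calabi--Yau} if $A^\vee\simeq A[-d]$ as bimodules, and \textbf{twisted Calabi--Yau} if $A^\vee$ is an invertible bimodule. Smoothness is not part of these definitions. Booth, Chuang and Lazarev \cite[Theorem 8.3]{BCL} proved that the three conditions hold exactly when the Koszul dual coalgebra is, respectively, $d$-Frobenius, $d$-symmetric and twisted symmetric.

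That theorem needs no finiteness, but it does not compare the one-sided conditions with the two-sided ones. The comparison is made in \cite[Theorem 9.8]{BCL} for Hopf algebras that are regular or proper. It leads to \cite[Theorem B]{BCL}, which says that for a finitely dominated space the Gorenstein, Calabi--Yau, Frobenius and symmetric conditions are each equivalent to Poincar\'e duality.

In this paper we show that the finiteness needed for these comparisons is a consequence of the duality conditions. Our algebraic result is the following.

\begin{thmx}[\ref{hopfmain}]\label{thmA}
Let $A$ be a dg Hopf algebra with bijective antipode $S$, whose cohomology has at most countable dimension. Let $C$ be its Koszul dual coalgebra. The following are equivalent:
\begin{enumerate}
\item The total cohomology of $\zeta$ is nonzero and finite dimensional.
\item The total cohomology of $\zeta$ is one dimensional.
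\item $A$ is twisted Calabi--Yau.
\item $C$ is twisted symmetric.
\end{enumerate}
Moreover, $A$ is $d$-Calabi--Yau if and only if it is $d$-Gorenstein and the twisted bimodule $A_{S^2}$ is quasi-isomorphic to $A$.
\end{thmx}

For a path connected space $X$, let $\cd_kX$ be the supremum of the integers $i$ such that $H^i(X;M)\neq0$ for some $k\pi_1(X)$-module $M$. It is finite for every finite dimensional CW complex, however many cells it has. Our main theorem is the following.

\begin{thmx}[\ref{pdmain}]\label{thmB}
Let $X$ be a path connected space with $\cd_kX<\infty$. The following are equivalent:
\begin{enumerate}
\item $X$ is a $d$-Poincar\'e duality space over $k$.
\item The algebra $C_\bullet\Omega X$ is $d$-Gorenstein.
\item The algebra $C_\bullet\Omega X$ is $d$-Calabi--Yau.
\item The coalgebra $C_\bullet X$ is $d$-Frobenius.
\item The coalgebra $C_\bullet X$ is $d$-symmetric.
\end{enumerate}
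\end{thmx}

Every Poincar\'e duality space has finite cohomological dimension, so the hypothesis cannot be weakened. Theorem \ref{thmB} therefore characterises Poincar\'e duality spaces among all path connected spaces. In infinite dimensions the four algebraic conditions no longer imply Poincar\'e duality, but we can still compare them with each other.

\begin{thmx}[\ref{spacemain} and \ref{pdmain}]\label{thmC}
Let $X$ be any path connected space. If $C_\bullet\Omega X$ is $d$-Calabi--Yau then it is $d$-Gorenstein. If $H_\bullet(\Omega X;k)$ has at most countable dimension, for instance if $X$ is a countable CW complex, then conditions \textup{(2)--(5)} above are equivalent. In that case they force every $H_i(X;k)$ to be finite dimensional, and they imply \textup{(1)} whenever $X$ has finite Lusternik--Schnirelmann category.
\end{thmx}

We have not been able to decide whether Gorenstein implies Calabi--Yau for every space. A counterexample would need both infinite cohomological dimension and loop homology of uncountable dimension.

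The closest earlier work that avoids finiteness assumptions concerns groups. Extending a theorem of Farrell \cite{Far}, Margolis \cite{Mar} proved by coarse geometry that a countable group $\Gamma$ whose first nonzero $H^n(\Gamma;k\Gamma)$ is finite dimensional is a coarse Poincar\'e duality group. Such a group is of type $FP_\infty$, and it is a Poincar\'e duality group if $\cd_k\Gamma<\infty$. Our results go further in two ways. First, our proof is module theoretic, so it applies to dg Hopf algebras and to spaces that are not aspherical; it recovers the cohomological part of his theorem (\ref{farrell}). Second, Theorem \ref{thmB} has no countability hypothesis, which appears to be new even for groups (\ref{groups}).

For finitely dominated spaces, the passage from a finite dualising object to an invertible one is in Klein's work on dualising spectra \cite{Kle}. See \cite{BD,HR} for the corresponding Calabi--Yau structures, and \cite{FHT,FT} for simply connected spaces of finite type. The twist by $S^2$ is familiar from the noetherian theory of Brown and Zhang \cite{BZ}. It is absent from the statement of \cite[Theorem 9.8]{BCL}, and it is trivial for involutive Hopf algebras. Lazarev and Tang \cite{LT} showed that a Gorenstein dg Hopf algebra has a Calabi--Yau pairing between its perfect and proper modules; Theorem \ref{thmA} concerns the bimodule $A^\vee$ itself.

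It is asserted in \cite[Remark 9.14]{BCL} that Gorenstein implies Calabi--Yau for all dg Hopf algebras with bijective antipode. The sketch there treats $\zeta$ as a finite limit of perfect modules, which fails already for the exterior algebra on one odd generator. The same remark raises the question of whether a Calabi--Yau Hopf algebra can fail to be Gorenstein. Theorems \ref{thmA} and \ref{thmC} rule this out in countable dimension (for bijective antipode) and for all loop spaces.

Our main tool is a morphism from $k$ to a perfect module which is nonzero on cohomology. It is a compact version of the characteristic modules used for groups by Emmanouil and Talelli \cite{ET}, and for Hopf algebras by Ren and Zhu \cite{RZ}.

\subsection{Layout of the paper}
Section 2 collects standard facts about modules over Hopf algebras. Section 3 studies the morphisms just mentioned, which we call integrals. Section 4 constructs them in countable dimension and proves Theorem \ref{thmA}. Section 5 contains the two arguments needed for loop spaces of arbitrary cardinality. Section 6 proves Theorems \ref{thmB} and \ref{thmC}.

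\subsection{Notation and conventions}
Everything is linear over $k$. Algebras, modules and vector spaces are dg unless we call them ordinary, and modules are left modules unless stated otherwise. We suppress Koszul signs and write $\Delta a=a_1\otimes a_2$. Gradings are cohomological, except in Sections 5 and 6. We write $\dim M$ for the total dimension of the cohomology of $M$. We call $M$ \textbf{proper} if $\dim M$ is finite and \textbf{countable} if $\dim M\le\aleph_0$. An augmented algebra is \textbf{regular} if $k$ is a perfect module.

Throughout, $A$ is a Hopf algebra with bijective antipode $S$. The antipode identifies left and right modules, preserving $k$, $A$ and perfectness, so the choice of side in the Gorenstein condition does not matter. For a module $Q$ we put $Q^\vee=\RHom_A(Q,A)$; the symbol $A^\vee$ always denotes the bimodule above.

\section{Preliminaries on Hopf algebras}

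We recall the tensor calculus of modules, and express the comparison between $\zeta$ and $A^\vee$ through a norm map. Nothing in this section is new; see \cite[Chapter 9]{Wit} and \cite{BZ} for the ungraded versions.

\subsection{Tensor products and duals}
Tensor products of modules carry the diagonal action. A module is \textbf{free} if it is isomorphic to $A\otimes V$ for a vector space $V$ with trivial action. Let $\cF\subseteq D(A)$ be the thick subcategory generated by all free modules. If $M_0$ is the vector space underlying a module $M$, there are isomorphisms of modules, natural in $M$,
\begin{equation}\label{untwist}
A\otimes M\cong A\otimes M_0\cong M\otimes A.
\end{equation}
They send $a\otimes m$ in the middle term to $a_1\otimes a_2m$ and to $a_1m\otimes a_2$. So if $P$ is perfect then $M\otimes P$ and $P\otimes M$ lie in $\cF$, and they are perfect when $M$ is proper.

The action $(a\varphi)(m)=a_1\varphi(S(a_2)m)$ makes $\Hom_k(M,-)$ right adjoint to $-\otimes M$. Put $M^*=\Hom_k(M,k)$. For proper $M$, the natural module maps
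\begin{equation}\label{duals}
N\otimes M^*\to\Hom_k(M,N)\qquad\text{and}\qquad N^*\otimes M^*\to(M\otimes N)^*
\end{equation}
are quasi-isomorphisms. Forming duals with $S^{-1}$ in place of $S$ shows that every proper module is quasi-isomorphic to the dual of a proper module. If $\dim M=1$, evaluation against the two duals shows that $M$ is invertible for $\otimes$.

For a vector space $V$, let $I(V)$ be the \textbf{coinduced} module of linear maps $f\colon A\to V$, with action $(af)(b)=f(ba)$. Then $\RHom_A(N,I(V))\simeq\Hom_k(N,V)$, and $f\mapsto fS^{-1}$ is an isomorphism $I(k)\cong A^*$.

\subsection{The norm map}
Evaluation defines a natural map
$$\nu_M\colon\zeta\lot_AM\longrightarrow\RHom_A(k,M).$$
Put $F(V)=\RHom_A(k,A\otimes V)$, computed with a fixed semifree resolution of $k$. On a free module, $\nu$ is the obvious map $\zeta\otimes V\to F(V)$.

\begin{lem}\label{norm}
The map $\nu_M$ is a quasi-isomorphism for perfect $M$, and is injective on cohomology for free $M$. If $\nu_k$ is a quasi-isomorphism then $A$ is regular.
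\end{lem}
\begin{proof}
The first claim is clear for $M=A$ and passes to the thick closure. The second follows by projecting $V$ onto its finite dimensional summands. For the third, write $k$ as a filtered homotopy colimit of perfect modules $Q$. The class $\nu_k^{-1}(\id)$ comes from some $\zeta\lot_AQ\simeq\RHom_A(k,Q)$, so $k$ is a retract of $Q$.
\end{proof}

The formula
\begin{equation}\label{bimod}
b(x\otimes v)c=xc_1\otimes bvS^2(c_2)
\end{equation}
makes $\zeta\otimes A$ a bimodule. It also defines a bimodule structure on the free module $A\otimes A_0$ that commutes with the free action, and hence one on $F(A)$. We write $A_{S^2}$ for $A$ with its right action twisted by $S^2$.

\begin{lem}\label{gamma}
There is a quasi-isomorphism of bimodules $A^\vee\simeq F(A)$, so that $\nu$ gives a bimodule map $\gamma\colon\zeta\otimes A\to A^\vee$. If $\gamma$ is a quasi-isomorphism, then:
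\begin{enumerate}
\item $\zeta\simeq k\lot_AA^\vee$ as right modules. In particular, $d$-Calabi--Yau implies $d$-Gorenstein.
\item If $\dim\zeta=1$ then $A$ is twisted Calabi--Yau.
\item If $A$ is $d$-Gorenstein then $A^\vee\simeq A_{S^2}[-d]$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the exact functor $M\mapsto M\otimes A$ from modules to bimodules, where $a(m\otimes x)b=a_1m\otimes a_2xb$. It sends $k$ to $A$. Its right adjoint is the exact functor $N\mapsto N^{\mathrm{ad}}$, with action $a\cdot n=a_1nS(a_2)$. Hence $A^\vee\simeq\RHom_A(k,(A\otimes A)^{\mathrm{ad}})$, where the adjoint action uses the outer bimodule structure and the inner one survives. The map $x\otimes v\mapsto x_1\otimes vS(x_2)$ is an isomorphism $A\otimes A_0\to(A\otimes A)^{\mathrm{ad}}$, with inverse $x\otimes y\mapsto x_1\otimes yS^2(x_2)$. It carries \eqref{bimod} to the inner structure. This proves the first sentence.

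Claims (1) and (3) can be read off from \eqref{bimod}. For (2), the functor $-\lot_A(\zeta\otimes A)$ sends a right module $N$ to $\zeta\otimes N_{S^2}$ with the diagonal action. It is an autoequivalence because $\zeta$ is invertible for $\otimes$. So the bimodule is invertible \cite[Proposition 4.1]{BCL}.
\end{proof}

\section{Integrals}

We isolate a condition on $A$ which does the work of regularity or properness. No countability is assumed in this section.

\subsection{Factorising through an integral}

\begin{defn}
An \textbf{integral} for $A$ is a morphism $u\colon k\to P$ in $D(A)$, with $P$ perfect, which is nonzero on cohomology.
\end{defn}

For a regular algebra one can take $P=k$. For an ordinary finite dimensional Hopf algebra one can take $P=A$, and this is the classical notion.

\begin{prop}\label{factor}
Let $u\colon k\to P$ be an integral.
\begin{enumerate}
\item Every morphism in $D(A)$ from $k$ to a free module factors through $u$.
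\item For every filtered system $(V_\alpha)$ of vector spaces, $\varinjlim I(V_\alpha)$ lies in $\cF$.
\item $\nu_M$ is a quasi-isomorphism for every $M\in\cF$. In particular $\gamma$ is a quasi-isomorphism, and $A$ is regular if $k\in\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $P$ by a quasi-isomorphic module, we may assume that $u$ is an actual module map. Choose a $k$-linear chain map $r\colon P\to k$ with $ru=\id$.

Let $M=A\otimes V$ be free. By \eqref{untwist}, the map $M\otimes u\colon M\to M\otimes P$ is identified with the map of free modules induced by $V\otimes u$. So $r$ provides an $A$-linear retraction $\rho$. For any $\varphi\colon k\to M$ we have
$$\varphi=\rho\circ(M\otimes u)\circ\varphi=\rho\circ(\varphi\otimes P)\circ u,$$
which proves (1).

The linear map $f\otimes p\mapsto f(1)r(p)$ corresponds by adjunction to a module map $I(V)\otimes P\to I(V)$. This is a retraction of $I(V)\otimes u$, natural in $V$. So $M=\varinjlim I(V_\alpha)$ is a retract of $M\otimes P\in\cF$, which proves (2).

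By (1) and the compactness of $P$, every morphism $k\to A\otimes V$ factors through a free module of finite rank. It therefore lies in the image of $\nu$. Together with \ref{norm}, this shows that $\nu$ is a quasi-isomorphism on free modules, and hence on $\cF$.
\end{proof}

\begin{prop}\label{fintype}
Suppose that $A$ has an integral and is concentrated in degrees $\le0$. Then $\RHom_A(k,-)$ commutes with filtered colimits of modules concentrated in degrees $\ge0$.
\end{prop}
\begin{proof}
For such a system $M_\bullet$, let $\Theta(M_\bullet)$ be the cone of the comparison map. Its cohomology lies in degrees $\ge-1$. The natural embeddings $M_\alpha\to I(M_\alpha)$ have cokernels $M'_\alpha$ which again lie in degrees $\ge0$. The source of $\nu$ commutes with filtered colimits, so $\Theta(I(M_\bullet))\simeq0$ by \ref{factor}(2) and (3). Hence $\Theta(M_\bullet)\simeq\Theta(M'_\bullet)[-1]$, and iterating gives $\Theta(M_\bullet)\simeq0$.
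\end{proof}

\subsection{Rigidity of the dualising complex}
Call a class in $H^\bullet(\zeta)$ \textbf{phantom} if it maps to zero in $H^\bullet(Q^\vee)$ for every morphism $Q\to k$ with $Q$ perfect.

\begin{thm}\label{rigid}
Let $W$ be a proper right module and let $W\to\zeta$ be a morphism of right modules whose image in cohomology contains a class that is not phantom. Then $A$ has an integral and $\dim\zeta=1$.
\end{thm}
\begin{proof}
Choose $Q\to k$, with $Q$ perfect, such that $W\to\zeta\to Q^\vee$ is nonzero on cohomology. View these three as left modules through $S$. The identity of $W$ is invariant, so \eqref{duals} gives the first arrow in
$$u\colon k\longrightarrow W\otimes W^*\longrightarrow\zeta\otimes W^*\longrightarrow Q^\vee\otimes W^*=P.$$
The module $P$ is perfect. On cohomology, $u$ picks out the nonzero linear map $H^\bullet(W)\to H^\bullet(Q^\vee)$. So $u$ is an integral.

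Next we show that $\zeta$ is proper. By \ref{factor}(1), the map $u^\vee\colon P^\vee\to\zeta$ is surjective on cohomology. By \eqref{untwist} and \eqref{duals} there are quasi-isomorphisms of vector spaces
$$(N\otimes W^*)^\vee\simeq\RHom_A(N,A\otimes W^{**})\simeq N^\vee\otimes W^{**},$$
natural in $N$. So $u^\vee$ factors through the tensor product of $W^{**}$ with the map $Q^{\vee\vee}\to\zeta^\vee=k^{\vee\vee}$. By naturality of biduality, this last map is the composite $Q^{\vee\vee}\simeq Q\to k\to k^{\vee\vee}$, which has rank at most one on cohomology. Hence $m=\dim\zeta$ is at most $\dim W$.

Finally, \ref{factor}(2) and (3) give $\zeta\lot_AA^*\simeq\RHom_A(k,A^*)\simeq k$. Let $U$ be the linear dual of the right module $\zeta$; it is a left module with $\dim U=m$. Dualising, we find that $\RHom_A(A^*,U)$ is one dimensional. Write $U\simeq U_1^*$ and $U_1\simeq U_2^*$, with $\dim U_2=m$. Then
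$$\RHom_A(A^*,U)\simeq\RHom_A(A^*\otimes U_1,k)\simeq\RHom_A((U_2\otimes A)^*,k).$$
Since $U_2\otimes A$ is free of rank $m$, the right hand side is a sum of $m$ shifted copies of $\RHom_A(A^*,k)$. Therefore $m=1$.
\end{proof}

\section{Gorenstein and Calabi--Yau Hopf algebras}

In countable dimension, phantom classes can only occur in uncountable families. We combine this with \ref{rigid} to prove Theorem \ref{thmA}.

Suppose that $A$ is countable. The usual construction gives a semifree resolution of $k$ with countably many cells, which is the union of a sequence of perfect submodules $Q_n$. For each $V$ we obtain a Milnor sequence
\begin{equation}\label{milnor}
0\to{\varprojlim_n}^1H^{i-1}(Q_n^\vee\otimes V)\to H^iF(V)\to\varprojlim_nH^i(Q_n^\vee\otimes V)\to0.
\end{equation}
The next lemma is a linear form of an observation of Gray \cite{Gra}. Arguments of this kind are also used in \cite{Mar}.

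\begin{lem}\label{gray}
If $A$, $V$ and $H^iF(V)$ are countable, then the $\varprojlim^1$ term in \eqref{milnor} vanishes. In particular, if $A$ and $H^i(\zeta)$ are countable then $H^i(\zeta)$ has no nonzero phantom classes.
\end{lem}
\begin{proof}
The tower $M_n=H^{i-1}(Q_n^\vee\otimes V)$ consists of countable dimensional spaces. If $\varprojlim^1M_n\ne0$, the Mittag-Leffler condition fails. So for some $l$ the images $J_n$ of $M_n$ in $M_l$ do not stabilise. Then $\varprojlim^1M_n$ surjects onto $\varprojlim^1J_n$, which is the cokernel of $J_l\to\varprojlim J_l/J_n$. The target of this map is a product of infinitely many nonzero spaces, so the cokernel has uncountable dimension. This contradicts \eqref{milnor}.
\end{proof}

\begin{thm}\label{hopfmain}
Let $A$ be countable, with Koszul dual coalgebra $C$. The following are equivalent:
\begin{enumerate}
\item $0<\dim\zeta<\infty$.
\item $\dim\zeta=1$.
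\item $A$ is twisted Calabi--Yau.
\item $C$ is twisted symmetric.
\end{enumerate}
When they hold, $A$ has an integral. Moreover, $A$ is $d$-Calabi--Yau if and only if it is $d$-Gorenstein and $A_{S^2}\simeq A$ as bimodules.
\end{thm}
\begin{proof}
The equivalence of (3) and (4) is \cite[Theorem 8.3]{BCL}, and (2) trivially implies (1). Assume (1). By \ref{gray} we may apply \ref{rigid} with $W=\zeta$. This gives an integral and (2). Then (3) follows from \ref{factor}(3) and \ref{gamma}(2).

Assume (3). An invertible bimodule is perfect as a left module, so $F(A)\simeq A^\vee$ is countable, and so is its retract $\zeta$. By \ref{gray}, in each degree
$$H^\bullet(\zeta)=\varprojlim H^\bullet(Q_n^\vee)\qquad\text{and}\qquad H^\bullet F(A)=\varprojlim\big(H^\bullet(Q_n^\vee)\otimes H^\bullet(A)\big).$$
Choose a homogeneous basis $(v_\beta)$ of $H^\bullet(A)$. A homogeneous element of the second limit is a formal sum $\sum x_\beta\otimes v_\beta$ with $x_\beta\in H^\bullet(\zeta)$, where for each $n$ almost all $x_\beta$ vanish in $H^\bullet(Q_n^\vee)$. If infinitely many $x_\beta$ were nonzero, rescaling them independently would embed $k^{\mathbb N}$ in $H^\bullet F(A)$, which is impossible. So the sum is finite, and $\gamma$ is a quasi-isomorphism. By \ref{gamma}(1), $\zeta\simeq k\lot_AA^\vee$ is proper, and it is nonzero because $A^\vee$ is. This is (1).

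Each side of the final equivalence implies (1)--(4), and hence that $\gamma$ is a quasi-isomorphism. The equivalence now follows from \ref{gamma}(1) and (3).
\end{proof}

For group algebras the next statement is contained in \cite[Theorem A]{Mar}.

\begin{cor}\label{farrell}
Let $A$ be an ordinary Hopf algebra of countable dimension with bijective antipode. Suppose that $\Ext^i_A(k,A)=0$ for $i<n$, and that $\Ext^n_A(k,A)$ has at most countable dimension and contains a nonzero finite dimensional submodule. Then $\Ext^n_A(k,A)$ is one dimensional, all other $\Ext^i_A(k,A)$ vanish, and $k$ is of type $FP_\infty$.
\end{cor}
\begin{proof}
The submodule $W$ gives a morphism $W[-n]\to\tau_{\le n}\zeta\to\zeta$ that is injective on cohomology. Apply \ref{gray} and \ref{rigid}. By \ref{fintype}, each $\Ext^i_A(k,-)$ commutes with filtered colimits, which is Brown's criterion for type $FP_\infty$ \cite{Bro}.
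\end{proof}

\begin{ex}
Let $\mathfrak g$ be a finite dimensional unimodular graded Lie algebra in characteristic zero. In general $U\mathfrak g$ is neither regular nor proper. It is Gorenstein by \cite{LT}, and it is countable with $S^2=\id$. So it is Calabi--Yau, and the Chevalley--Eilenberg coalgebra of $\mathfrak g$ is symmetric.
\end{ex}

\section{Loop spaces of arbitrary cardinality}

We prove two results in which countability is replaced by properties special to loop spaces. From now on we grade homologically.

Let $X$ be path connected, let $G$ be a simplicial group modelling $\Omega X$, and let $A=C_\bullet G$ be its normalised chains. This is a non-negatively graded bialgebra whose degree zero part is a group algebra. So both it and its co-opposite have antipodes, and $A$ is a Hopf algebra with bijective antipode. Put $H_j=H_j(A)$, $H=\bigoplus_jH_j$, $\pi=\pi_1X$ and $R=H_0=k\pi$.

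\subsection{From two-sided to one-sided duality}

We use the classical fact that a set of infinite cardinality $\lambda$ has $\lambda^+$ subsets of size $\lambda$ whose pairwise intersections have size less than $\lambda$. To recall why, write $\lambda$ as an increasing union of nonempty sets $\Lambda_i$ of size less than $\lambda$, for $i<\operatorname{cf}\lambda$. To a function $\varphi\colon\operatorname{cf}\lambda\to\lambda$ attach the subset $\coprod_i\{\varphi(i)\}\times\Lambda_i$ of $\coprod_i\lambda\times\Lambda_i$. Given functions $\varphi_\beta$ for $\beta<\lambda$, any $\varphi$ with $\varphi(i)\notin\{\varphi_\beta(i):\beta\in\Lambda_i\}$ gives a new subset which meets each old one in fewer than $\lambda$ points. Now proceed by recursion.

\begin{lem}\label{support}
Let $T$ be a $k$-linear endofunctor of ordinary vector spaces, and let $R$ act on $T(R)$ through left multiplication on $R$. If $T(R)$ is finitely generated, then the natural map $T(k)\otimes R\to T(R)$ is an isomorphism.
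\end{lem}
\begin{proof}
Say that $x\in T(R)$ is supported on $\Sigma\subseteq\pi$ if it is fixed by the projection of $R$ onto $k\Sigma$. The intersection of two supports of $x$ is a support. The natural map is injective, and its image consists of the elements with a finite support.

Choose finitely many generators, each with a support of least cardinality. Let $\lambda$ be the largest of these cardinalities, attained by a generator $x$ with support $\Sigma$. Suppose for a contradiction that $\lambda$ is infinite. An injection $f\colon\Sigma\to\pi$, extended by zero to a linear endomorphism of $R$, gives an element $fx$ supported on $f(\Sigma)$. Applying the partial inverse of $f$ shows that $fx$ has no support of size less than $\lambda$.

Suppose that $\lambda<|\pi|$. All the generators are supported on a subgroup $\pi'$ of size $\lambda$, so each element of $T(R)$ is supported on finitely many cosets $g\pi'$. Choose $f$ so that its image meets each coset at most once. Then $fx$ has a finite support, a contradiction.

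Suppose that $\lambda=|\pi|$. Choose $\lambda^+$ injections $f_\beta$ whose images have pairwise intersections of size less than $\lambda$. A linear relation between the elements $f_\beta x$ would give one of them a support of size less than $\lambda$. So $\dim T(R)>\lambda=\dim R$, which contradicts finite generation.
\end{proof}

\begin{prop}\label{cytogor}
If $A^\vee$ is perfect as a left module, then $\gamma$ is a quasi-isomorphism and $\zeta$ is proper.
\end{prop}
\begin{proof}
Let $Z\subseteq\zeta$ be a finite dimensional graded space of cycles which injects into homology. Let $F_Z(V)$ be the cone of $Z\otimes V\to F(V)$. Then $F_Z(A)$ is a perfect left module. For an ordinary vector space $V$ put $T_i(V)=H_iF_Z(V)$. Both $A$ and $H$ are non-negatively graded, so $A\otimes H=\prod_jA\otimes H_j[j]$. Since $A\simeq H$ as vector spaces, we obtain isomorphisms of $R$-modules
$$H_mF_Z(A)\cong\prod_{j\ge0}T_{m-j}(H_j).$$

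If $F_Z(A)$ is not acyclic, let $b$ be the lowest degree in which it has homology. Then $H_bF_Z(A)$ is finitely generated over $R$. We claim that $T_{b-j}(H_j)=0$ for $j>0$. The space $T_{b-j}(R)$ vanishes, being a factor of $H_{b-j}F_Z(A)$. This proves the claim when $\dim H_j$ is finite or at most $\dim R$. Otherwise $H_j$ is a direct sum of $\dim H_j$ copies of itself. A nonzero $T_{b-j}(H_j)$ would then have dimension at least $\dim H_j$, which is too large for a subspace of a finitely generated $R$-module.

Thus $H_bF_Z(A)=T_b(R)$, and by \ref{support} this is $T_b(k)\otimes R$. In particular $T_b(k)=H_b(\zeta)/Z_b$ is finite dimensional. Enlarge $Z$ to $Z'$ by adjoining lifts of a basis of this quotient. Then $F_{Z'}(A)$ has homology only in degrees greater than $b$.

Starting from $Z=0$ and repeating, we see that $\gamma$ is surjective on homology in every degree. It is injective by \ref{norm}. Finally, $\zeta\simeq k\lot_AA^\vee$ is proper.
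\end{proof}

\subsection{Finite cohomological dimension}

Our goal is the following theorem.

\begin{thm}\label{uncountable}
If $\cd_kX<\infty$ and $A$ is not countable, then $\zeta$ is not proper.
\end{thm}

We will construct many independent classes in $H_\bullet(\zeta)$ from cochains on top dimensional cells. The division into regular and singular cardinals follows the theory of almost free modules \cite{EM}. For singular cardinals we need a form of Shelah's compactness theorem, which is the case of \cite[Lemma 6.1]{SS} where the test class consists of all modules.

\begin{thm}[\v Saroch--\v S\v tov\'\i\v cek]\label{singular}
Let $\kappa$ be a singular cardinal and $N$ a $\kappa$-presented module over a ring. Suppose that for every uncountable successor cardinal $\lambda<\kappa$, the module $N$ is the direct limit of a $\lambda$-continuous directed system of $<\!\lambda$-presented projective modules. Then $N$ is projective.
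\end{thm}

Here a system is \textbf{$\lambda$-continuous} if every chain of length less than $\lambda$ in its index set has a supremum, at which the system takes the direct limit of the chain. The transition maps need not be injective.

Put $n=\cd_kX$ and $\kappa=\max(\aleph_0,\dim A)$. A \textbf{cell module} is a module with a homogeneous basis, bounded below in degree, whose elements we call cells. A \textbf{subcomplex} is a submodule spanned by cells. Every cell lies in a finite subcomplex, because its boundary involves only cells of lower degree.

Let $E$ be a cell module with no cells above degree $n$, and put $K=R\otimes_AE$. Call $E$ \textbf{essential} if $\partial\colon K_n\to K_{n-1}$ is not a split monomorphism. This holds exactly when $H^n\Hom_R(K,M)\ne0$ for some ordinary $R$-module $M$. A cell module with an essential subcomplex is essential. A \textbf{top cochain} is a homogeneous $A$-linear map out of $E$ which sends the $n$-cells to cycles and all other cells to zero. Top cochains are cocycles, and they extend by zero from subcomplexes.

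The next lemma is an algebraic version of an argument of Wall \cite{Wal}.

\begin{lem}\label{model}
The module $k$ has a resolution by an essential cell module $E$ with at most $\kappa$ cells, all of degree at most $n$. In particular $k\in\cF$.
\end{lem}
\begin{proof}
Take a resolution with at most $\kappa$ cells, all in degrees $\ge0$. Let $E'$ be the sum of its $(n-1)$-skeleton with a free module on $\kappa$ generators of degree $n-1$, the latter mapping to zero in $k$. Let $Y$ be the cone of $E'\to k$. Then $R\lot_AY$ is a complex of free modules in degrees $\ge n$, with no cohomology above degree $n$ for any coefficients. So it is equivalent to $(P\oplus R^{(\kappa)})[n]$, where $P$ is projective on at most $\kappa$ generators. By the Eilenberg swindle, $P\oplus R^{(\kappa)}\cong R^{(\kappa)}$.

Lifting a basis gives a map $A^{(\kappa)}[n]\to Y$ which becomes a quasi-isomorphism after applying $R\lot_A-$. Its cone is bounded below, so the map is itself a quasi-isomorphism. Hence $k$ is obtained from $E'$ by attaching $n$-cells. The result is essential by the definition of $n$.
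\end{proof}

Call a simplicial subgroup $G'\subseteq G$ \textbf{pure} if $H_\bullet(G')\to H_\bullet(G)$ is injective. Unions of chains of pure subgroups are pure. Every infinite set of simplices lies in a pure subgroup of the same cardinality: adjoin the simplices of chains bounding a basis of the kernel, pass to the generated subgroup, and repeat countably often. In particular we may replace $G$ by a subgroup with the same homology, and so assume that $|G|=\kappa$.

Let $G'$ be pure and put $B=C_\bullet G'$. Then $H$ is a free left $H_\bullet(B)$-module on a homogeneous basis containing $1$. Indeed, for the identity components this is \cite[Theorem 4.4]{MM}, and we multiply the resulting basis on the right by representatives of the cosets $\pi_0(G')\backslash\pi$. Lift the basis to cycles $z_t$, with $z_1=1$. We obtain a quasi-isomorphism of $B$-modules
\begin{equation}\label{fresh}
\bigoplus_{t\ne1}Bz_t\longrightarrow A/B.
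\end{equation}

\begin{lem}\label{cochains}
Let $G'$ be pure, of infinite cardinality $\mu<\kappa$, and let $j$ be least such that $\dim H_j>\mu$. Let $L$ be a cell $B$-module with at most $\mu$ cells, all of degree at most $n$, such that $A\otimes_BL$ is essential. Then there are top cochains $c_1,c_2,\ldots\colon L\to A$ whose classes in $H_\bullet\Hom_B(L,A/B)$ are linearly independent. They may be chosen to send $n$-cells to degree $j$, and the same is true for any $j$ such that $\dim H_j$ exceeds $\mu$ and every $\dim H_i$ with $i<j$.
\end{lem}
\begin{proof}
For any $j$ as in the statement, counting dimensions shows that more than $\mu$ of the $z_t$ have degree $j$. Choose distinct indices $t(m,e)\neq1$ of degree $j$, for $m\ge1$ and $e$ an $n$-cell of $L$. Put $c_m(e)=z_{t(m,e)}$.

Suppose that $\sum a_mc_m$ is a coboundary, with $a_m\ne0$ for some $m$. Use \eqref{fresh} to project onto the summand spanned by the $z_{t(m,e)}$. We find that the map from $L$ to its quotient by the $(n-1)$-skeleton is null-homotopic. Applying $R\otimes_B-$ to the homotopy gives a retraction of $\partial$, so $A\otimes_BL$ is not essential.
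\end{proof}

\begin{proof}[Proof of \ref{uncountable}]
Take $E$ as in \ref{model}, so that $\zeta\simeq\Hom_A(E,A)$. Call a cell module \textbf{small} if it has fewer than $\kappa$ cells.

Suppose first that $E$ has a small essential subcomplex. It has the form $A\otimes_BL$, with $B$ and $L$ as in \ref{cochains}. The cochains $c_m$ extend by zero to $E$, where their classes remain independent. So $\zeta$ is not proper. From now on assume that no small subcomplex of $E$ is essential.

We claim that $\kappa$ is regular. The map $\partial\colon K_n\to K_{n-1}$ is injective, since it is injective on finite subcomplexes. It is not split, so its cokernel $N$ is not projective. For each uncountable successor $\lambda<\kappa$, consider the corresponding cokernels for the subcomplexes with fewer than $\lambda$ cells. They are projective, and they form a $\lambda$-continuous system with limit $N$. By \ref{singular}, $\kappa$ cannot be singular.

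Choose continuous increasing chains of small subcomplexes $E_\alpha$ and of infinite pure subgroups $G_\alpha$ of size less than $\kappa$, for $\alpha<\kappa$, with unions $E$ and $G$. Put $A_\alpha=C_\bullet G_\alpha$. By recursion we can arrange that:
\begin{enumerate}
\item[(a)] $E_\alpha$ has at most $|G_\alpha|$ cells, and they span a cell $A_\alpha$-module $L_\alpha$;
\item[(b)] if $E/E_\alpha$ has a small essential subcomplex, then $E_{\alpha+1}/E_\alpha$ is essential.
\end{enumerate}
Let $\mathcal S$ be the set of $\alpha$ for which $E_{\alpha+1}/E_\alpha$ is essential.

The set $\mathcal S$ is stationary. If not, restrict the chain to a closed unbounded set disjoint from $\mathcal S$. By (b), this gives a continuous filtration of $E$ in which neither the first term nor any successive quotient is essential. Now let $\varphi\colon K_n\to M$ be any $R$-linear map. We can solve $\psi\partial=\varphi$ by recursion along the filtration. At a successor step, extend $\psi$ by zero; the error is then a cochain on the next quotient, and so it can be corrected without changing $\psi$ on earlier cells. Thus $E$ is not essential, a contradiction.

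Since $\kappa$ is regular and uncountable, there is a least $j$ with $\dim H_j=\kappa$. For $\alpha\in\mathcal S$, apply \ref{cochains} with this $j$, with $B=A_{\alpha+1}$, and with
$$L=L_{\alpha+1}/A_{\alpha+1}L_\alpha.$$
We obtain cochains $c_m^\alpha$. Define a top cochain $c_m\colon E\to A$ to be $c_m^\alpha$ on the cells of $E_{\alpha+1}$ outside $E_\alpha$, for each $\alpha\in\mathcal S$, and to be zero on all remaining cells.

Suppose that $\sum a_mc_m=\delta b$ for some $A$-linear map $b\colon E\to A$. The ordinals $\alpha$ with $b(L_\alpha)\subseteq A_\alpha$ form a closed unbounded set, so one of them lies in $\mathcal S$. For this $\alpha$, the composite of $b$ with $A\to A/A_{\alpha+1}$ kills $L_\alpha$. It therefore induces an $A_{\alpha+1}$-linear map $L\to A/A_{\alpha+1}$, whose coboundary is $\sum a_mc_m^\alpha$. By \ref{cochains} all the $a_m$ vanish. So the $c_m$ give infinitely many independent classes in $H_\bullet(\zeta)$.
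\end{proof}

\section{Poincar\'e duality}

We now assemble the results for spaces, keeping the notation of Section 5. Modules over $A$ are the same as $\infty$-local systems on $X$, and bimodules are $\infty$-local systems on $X\times X$ \cite[\S5.1]{BD}. We have $C^\bullet(X;M)=\RHom_A(k,M)$ and $C_\bullet(X;M)=k\lot_AM$. The Koszul dual of $A$ is the chain coalgebra $C_\bullet X$ of a reduced Kan model of $X$; see \cite[\S9.4]{BCL}.

\subsection{Gorenstein and Calabi--Yau loop spaces}

\begin{thm}\label{spacemain}
Let $X$ be a path connected space.
\begin{enumerate}
\item If $A$ is twisted Calabi--Yau then $\dim\zeta=1$. If $A$ is $d$-Calabi--Yau then it is $d$-Gorenstein.
\item Suppose that $A$ is countable or that $\cd_kX<\infty$. If $0<\dim\zeta<\infty$, then $A$ has an integral and is twisted Calabi--Yau, and each $H_i(X;k)$ is finite dimensional. If $A$ is $d$-Gorenstein then it is $d$-Calabi--Yau.
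\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $A^\vee$ is invertible. By \ref{cytogor} it is, as a left module, free of finite rank $m=\dim\zeta\ge1$. Invertibility identifies its graded endomorphism algebra with $H$, up to taking opposites. A graded $m\times m$ matrix algebra has no augmentation when $m>1$, so $m=1$. The rest of (1) follows from \ref{gamma}(1).

For (2), $A$ is countable in either case, by \ref{uncountable}. So by \ref{hopfmain} it has an integral and is twisted Calabi--Yau. By \ref{fintype}, the functor $V\mapsto H^i(X;V)$ on ordinary vector spaces commutes with direct sums. Hence $H_i(X;k)$ is finite dimensional.

Finally suppose that $\zeta\simeq k[-d]$. Let $P(x,y)$ be the space of paths from $x$ to $y$, and let $\mathcal E_x$ be the local system $C_\bullet P(x,-)$, which is free of rank one. The diagonal bimodule is the pushforward $\Delta_!k$ of the constant system along $\Delta\colon X\to X\times X$. Its value at $(x,y)$ is $C_\bullet P(x,y)$. By adjunction, the value of its dual at $(x,y)$ is
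$$\RHom(\Delta_!k,\mathcal E_x\boxtimes\mathcal E_y)\simeq C^\bullet(X;\mathcal E_x\otimes\mathcal E_y).$$
The system $\mathcal E_x\otimes\mathcal E_y$ is free, by the projection formula. So \ref{factor}(3) identifies the right hand side with
$$C_\bullet(X;\mathcal E_x\otimes\mathcal E_y)[-d]\simeq C_\bullet P(x,y)[-d].$$
All these equivalences are natural in $(x,y)$, since $\nu$ is a natural transformation of dg functors. Hence $A^\vee\simeq A[-d]$.
\end{proof}

\subsection{Poincar\'e duality spaces}
For $\theta\in H_d(X;k)$, the cap product with $\theta$ sends a class $\varphi\colon k\to M[i]$ to $\varphi_*\theta\in H_{d-i}(X;M)$. This makes sense for every $X$, so the definition in \cite{BCL} extends as follows.

\begin{defn}
A path connected space $X$ is a \textbf{$d$-Poincar\'e duality space} over $k$ if there is a class $\theta\in H_d(X;k)$ such that $-\cap\theta\colon H^\bullet(X;M)\to H_{d-\bullet}(X;M)$ is an isomorphism for every $\infty$-local system $M$.
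\end{defn}

\begin{thm}\label{pdmain}
Let $X$ be a path connected space. Suppose that $\cd_kX<\infty$, or else that $A$ is countable and $X$ has finite Lusternik--Schnirelmann category. The following are equivalent:
\begin{enumerate}
\item $X$ is a $d$-Poincar\'e duality space.
\item $A$ is $d$-Gorenstein.
\item $A$ is $d$-Calabi--Yau.
\item $C_\bullet X$ is $d$-Frobenius.
\item $C_\bullet X$ is $d$-symmetric.
\end{enumerate}
Conversely, every Poincar\'e duality space satisfies $\cd_kX<\infty$.
\end{thm}
\begin{proof}
By \cite[Theorem 8.3]{BCL}, (2) is equivalent to (4) and (3) is equivalent to (5). By \ref{spacemain}, (2) is equivalent to (3).

Suppose that (1) holds, for an arbitrary $X$. Taking $M=A$, with its right action, gives (2). Homology commutes with direct sums, so $\RHom_A(k,-)$ does too. Thus $k$ is perfect and $\cd_kX<\infty$.

Suppose that (2) holds. We first check that $k\in\cF$. If $\cd_kX<\infty$, this is \ref{model}. Otherwise, cover $X$ by finitely many open sets whose inclusions are null-homotopic. The path fibration is trivial over each intersection $U$ of these sets, so the chains on its restriction to $U$ form the free module $A\otimes C_\bullet U$. The total space is contractible, and Mayer--Vietoris builds $k$ from finitely many of these modules.

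By \ref{spacemain} there is an integral, so $k$ is perfect by \ref{factor}(3). Therefore $\nu_M$ is a quasi-isomorphism for every $M$. Its inverse is a natural isomorphism $H^\bullet(X;M)\cong H_{d-\bullet}(X;M)$. By the Yoneda lemma in $D(A)$, it is the cap product with the image $\theta$ of $\id_k$. This is (1).
\end{proof}

\begin{rmk}\label{twisted}
Under the hypotheses of \ref{pdmain}, assume only that $0<\dim\zeta<\infty$, or equivalently that $A$ is twisted Calabi--Yau. Then $\zeta\simeq k_w[-d]$ for some $d$ and some character $w\colon\pi\to k^\times$. The same proof shows that $k$ is perfect and that $X$ satisfies Poincar\'e duality with orientation character $w$.
\end{rmk}

Taking $X$ aspherical gives the following, which for countable groups is due to Margolis \cite{Mar}.

\begin{cor}\label{groups}
Let $\Gamma$ be a group of any cardinality with $\cd_k\Gamma<\infty$. If $H^\bullet(\Gamma;k\Gamma)$ is nonzero and finite dimensional, then $\Gamma$ is a Poincar\'e duality group over $k$.\qed
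\end{cor}

\begin{ex}
Take $k=\mathbb Q$. The rationalisation of $S^2$ is a Poincar\'e duality space that is not finitely dominated. So Theorem \ref{thmB} covers Poincar\'e duality spaces that \cite[Theorem B]{BCL} does not. On the other hand $\mathbb{CP}^\infty$ is a countable complex with Gorenstein loop algebra, and it has no Poincar\'e duality. So conditions (2)--(5) alone do not imply (1).
\end{ex}

\begin{rmk}
By \ref{rigid} and the proof of \ref{spacemain}, a Gorenstein loop algebra is Calabi--Yau as soon as the generator of $H_\bullet(\zeta)$ is not phantom. The case left open is that of a phantom generator. By \ref{gray} and \ref{uncountable}, this can only occur when $\cd_kX$ is infinite and $A$ is uncountable. We do not know whether it occurs at all.
\end{rmk}

\begin{thebibliography}{FHT88}

\bibitem[BCL25]{BCL} M.~Booth, J.~Chuang and A.~Lazarev, \emph{Nonsmooth Calabi--Yau structures for algebras and coalgebras}, arXiv:2502.12162.

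\bibitem[BD19]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. 155 (2019), 372--412.

\bibitem[Bro75]{Bro} K.~S.~Brown, \emph{Homological criteria for finiteness}, Comment. Math. Helv. 50 (1975), 129--135.

\bibitem[BZ08]{BZ} K.~A.~Brown and J.~J.~Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem[EM02]{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost free modules: set-theoretic methods}, revised edition, North-Holland, 2002.

\bibitem[ET18]{ET} I.~Emmanouil and O.~Talelli, \emph{Gorenstein dimension and group cohomology with group ring coefficients}, J. London Math. Soc. 97 (2018), 306--324.

\bibitem[Far75]{Far} F.~T.~Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. 50 (1975), 187--195.

\bibitem[FHT88]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Gorenstein spaces}, Adv. Math. 71 (1988), 92--112.

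\bibitem[FT09]{FT} Y.~F\'elix and J.-C.~Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. 345 (2009), 417--452.

\bibitem[Gra66]{Gra} B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.

\bibitem[HR24]{HR} J.~Holstein and M.~Rivera, \emph{Koszul duality and Calabi--Yau structures}, preprint, 2024.

\bibitem[Kle01]{Kle} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001), 421--456.

\bibitem[LT26]{LT} A.~Lazarev and R.~Tang, \emph{Duality for graded Lie algebras}, arXiv:2601.16375.

\bibitem[Mar24]{Mar} A.~Margolis, \emph{Coarse homological invariants of metric spaces}, arXiv:2411.04745.

\bibitem[MM65]{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[RZ26]{RZ} W.~Ren and R.~Zhu, \emph{Gorenstein homological invariants and monoidal model categories of Hopf algebras}, arXiv:2601.20249.

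\bibitem[\v S\v S20]{SS} J.~\v Saroch and J.~\v S\v tov\'\i\v cek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. 26 (2020); numbering as in arXiv:1804.09080.

\bibitem[Wal65]{Wal} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem[Wit19]{Wit} S.~Witherspoon, \emph{Hochschild cohomology for algebras}, Graduate Studies in Mathematics 204, Amer. Math. Soc., 2019.

\end{thebibliography}

\end{document}
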